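\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks, citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\uS}{\underline{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{\textbf{Weak constant scalar curvature K\"ahler metrics and K-energy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent ABSTRACT: We prove that a constant scalar curvature metric on a
compact K\"ahler manifold minimizes the K-energy without assuming that the
metric is smooth. It is enough that its volume form is comparable to a smooth
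one and that the equation holds in the sense of distributions. It is also
enough that its potential is H\"older continuous and that the equation holds
outside an analytic set of codimension two, with no bound on the metric or on
its volume form. In both cases the metric turns out to be smooth.
\end{abstract}

\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension
$n$, rescaled so that $\int_X\omega^n=1$. We write
$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$,
$\omega_\phi=\omega+dd^c\phi$ and
\[
\K=\{\phi\in C^\infty(X)\;;\;\omega_\phi>0\}.
\]
The Ricci form is $\Ric(\omega)=-dd^c\log\omega^n$, its trace $S(\omega)$ is
the scalar curvature, and $\uS=nc_1(X)\cdot[\omega]^{n-1}$. We abbreviate
``constant scalar curvature K\"ahler'' to cscK. The Chen--Tian formula extends
Mabuchi's K-energy from $\K$ to bounded potentials, products of currents being
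those of Bedford and Taylor.

\begin{defn}
For a bounded $\omega$-psh function $\phi$, set
\begin{multline*}
\nu_\omega(\omega_\phi)=\int_X\log\frac{\omega_\phi^n}{\omega^n}\,\omega_\phi^n
+\frac{\uS}{n+1}\sum_{i=0}^n\int_X\phi\,\omega_\phi^i\wedge\omega^{n-i}\\
-\sum_{i=0}^{n-1}\int_X\phi\,\Ric(\omega)\wedge\omega_\phi^i\wedge\omega^{n-1-i}.
\end{multline*}
The first term, the entropy, is $+\infty$ if $\omega_\phi^n$ is not absolutely
continuous.
\end{defn}

Chi Li \cite{Li} proved by quantization that a smooth cscK metric in an
integral class minimizes $\nu_\omega$. We ask how much regularity of the metric
this conclusion needs. If $\omega_\phi^n=e^F\omega^n$, then the equation
$S(\omega_\phi)=\uS$, tested against a function $\eta$, reads
\begin{equation}\label{weak}
n\int_XF\,dd^c\eta\wedge\omega_\phi^{n-1}
=\int_X\eta\left(n\Ric(\omega)\wedge\omega_\phi^{n-1}-\uS\,\omega_\phi^n\right).
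\end{equation}

\begin{defn}
Let $\phi$ be bounded and $\omega$-psh, with $\omega_\phi^n=e^F\omega^n$ for a
Borel function $F:X\to\mathbb{R}$ in $L^1(\omega\wedge\omega_\phi^{n-1})$. We
call $\omega_\phi$ a \emph{distributional solution} if \eqref{weak} holds for
all $\eta\in C^\infty(X)$. We call it a \emph{weak cscK metric} if, in
addition, $F\in L^1(\omega_\phi^n)$ and \eqref{weak} holds for $\eta=\phi$.
\end{defn}

For a weak cscK metric, the formal derivative of the K-energy at $\phi$
vanishes along every segment from $\phi$ to a point of $\K$. Nothing is assumed
to be smooth anywhere. Our first result is the following.

\begin{thm}\label{main}
Let $\omega_\phi$ be a weak cscK metric for which $F$ is bounded from above or
from below. Then $\omega_\phi$ minimizes the K-energy in $[\omega]$, and it is
a smooth cscK metric.
\end{thm}

\begin{cor}\label{cases}
Let $\phi$ be bounded and $\omega$-psh. The conclusion of Theorem \ref{main}
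holds in each of the following cases.
\begin{enumerate}
\item[\upshape(a)] $\omega_\phi$ is a distributional solution and $F$ is
bounded.
\item[\upshape(b)] $\omega_\phi$ is a distributional solution and
$\omega_\phi\le C\omega$.
\item[\upshape(c)] $\omega_\phi$ has finite entropy, it is a smooth K\"ahler
metric with $S(\omega_\phi)=\uS$ outside a closed pluripolar set, and there $F$
is bounded from above or from below.
\end{enumerate}
\end{cor}

When the singular set has codimension two, we can drop every hypothesis on the
volume form, including finiteness of the K-energy. An inequality for the scalar
curvature is then enough.

\begin{thm}\label{main2}
Let $Z\subset X$ be an analytic set of codimension at least two. Let $\phi$ be
an $\omega$-psh function which is H\"older continuous or, more generally,
satisfies for some $\gamma>2$
\begin{equation}\label{modulus}
|\phi(p)-\phi(q)|\le C\,|\log d(p,q)|^{-\gamma}\qquad\text{when }d(p,q)<1/2 .
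\end{equation}
Suppose that on $X\setminus Z$ the form $\omega_\phi$ is a smooth K\"ahler
metric with $S(\omega_\phi)\le\uS$. Then $\omega_\phi$ minimizes the K-energy
in $[\omega]$, and it is a smooth cscK metric on all of $X$.
\end{thm}

For smooth metrics, the minimizing property goes back to Bando and Mabuchi
\cite{BM} in the K\"ahler--Einstein case, and to Donaldson \cite{Do},
Chen--Tian \cite{CT} and Li \cite{Li} in the cscK case. Berman and Berndtsson
\cite{BB} deduced it in every K\"ahler class from convexity along weak
geodesics, and Berman--Darvas--Lu \cite{BDL2} strengthened it to coercivity.
Chen and Cheng \cite{CC} showed that finite energy \emph{minimizers} are
smooth. We use \cite{BB} and \cite{CC}. What we add is the step from a
nonsmooth \emph{solution} to a minimizer.

The closest earlier result that we know is due to He and Zeng \cite{HZ}, who
introduced a weak formulation of the cscK equation and proved smoothness when
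$C^{-1}\omega\le\omega_\phi\le C\omega$. Corollary \ref{cases}(b) removes the
lower bound, and Corollary \ref{cases}(a) replaces both bounds by bounds on the
determinant. The Mabuchi functional of singular cscK metrics on singular
varieties is studied in \cite{PTT} and \cite{NC}; those metrics are smooth on a
Zariski open set.

Some restrictions are unavoidable. Theorem \ref{main} is false if $F$ may equal
$-\infty$ on a set of positive volume (Remark \ref{hole}). Its smoothness
statement has no local version (Remark \ref{local}). Theorem \ref{main2} is
false for divisors (Remark \ref{cone}). We do not know whether the one-sided
bound in Theorem \ref{main} can be dropped. Nor do we know whether Theorem
\ref{main2} holds for merely bounded potentials, or whether a constant scalar
curvature larger than $\uS$ can occur on $X\setminus Z$.

The proof of Theorem \ref{main} has the same outline as that of \cite{Li}. From
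the given metric we build approximate critical points, and then we apply
convexity to them. In place of Bergman metrics we use the solution $\omega'$ of
\[
\omega'=\omega_\phi-\beta^{-1}\Ric(\omega'),\qquad\beta\gg1 .
\]
This equation appears in Rubinstein \cite{Ru} and La Nave--Tian \cite{LT}. A
variant inside a fixed class was studied by Berman \cite{Be}, and was used by
Darvas and Zhang \cite{DZ1,DZ2} to approximate the entropy. We show that
$\omega'$ is almost cscK in $L^1$. This follows from a comparison of volume
forms in the spirit of Yau's Schwarz lemma \cite{Y2}. The comparison needs a
maximum principle for the very degenerate Laplacian of $\omega_\phi$, which we
prove by taking solutions of Monge--Amp\`ere equations as test functions.

For Theorem \ref{main2}, convexity shows that $\phi$ does at least as well as
any potential which lies above $\phi$ and equals $\phi$ near $Z$. We then glue
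an arbitrary smooth potential to $\phi$ through finer and finer regularizations
of $\phi$. The cost in entropy is arbitrarily small, however fast the
derivatives of $\phi$ grow near $Z$.

\section{Notations and preliminaries}

\subsection{K-energy and convexity}
Put $\mu=\omega^n$ and $\chi=\Ric(\omega)$. Let $\theta$ be a K\"ahler form, in
any class, with average scalar curvature $\uS_\theta$. For a bounded
$\theta$-psh function $u$ we write $\theta_u=\theta+dd^cu$ and
\[
\cP_\theta(u)=\frac{\uS_\theta}{n+1}\sum_{i=0}^n\int_Xu\,\theta_u^i\wedge\theta^{n-i}
-\sum_{i=0}^{n-1}\int_Xu\,\chi\wedge\theta_u^i\wedge\theta^{n-1-i}.
\]
This does not change when a constant is added to $u$. If $\theta_u^n=f\mu$, set
\[
\M_\theta(u)=\int_Xf\log f\,d\mu+\cP_\theta(u).
\]
At a smooth K\"ahler potential the differential of $\M_\theta$ is
$(\uS_\theta-S(\theta_u))\theta_u^n$. So $\M_\theta$ is the K-energy of
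$[\theta]$ up to normalization, and $\M_\omega(u)=\nu_\omega(\omega_u)$.

\begin{prop}[{\cite[Theorem 1.1 and Lemma 3.5]{BB}}]\label{slope}
Let $u_0,u_1$ be smooth K\"ahler potentials for $\theta$, and let $\dot u$ be
the initial velocity of the weak geodesic from $u_0$ to $u_1$. Then
$\min_X(u_1-u_0)\le\dot u\le u_1-u_0$ and
\[
\M_\theta(u_1)-\M_\theta(u_0)\ge
\int_X\dot u\,\bigl(\uS_\theta-S(\theta_{u_0})\bigr)\theta_{u_0}^n .
\]
\end{prop}

The bounds on $\dot u$ hold because the geodesic is convex in $t$ and lies
above the subgeodesic $u_0+t\min_X(u_1-u_0)$.

\begin{prop}[\cite{BDL1}, \cite{CC}]\label{reg}
Let $\phi$ be bounded and $\omega$-psh, with
$\nu_\omega(\omega_\phi)\le\nu_\omega(\omega_\psi)$ for all $\psi\in\K$. Then
$\phi$ minimizes the K-energy among all finite energy potentials, and
$\omega_\phi$ is a smooth cscK metric.
\end{prop}

Indeed, by \cite{BDL1} the infima over $\K$ and over finite energy potentials
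agree, and by \cite{CC} finite energy minimizers are smooth.

\subsection{Monge--Amp\`ere equations}
We refer to \cite{GZ} for Bedford--Taylor theory, and we use the following
known facts.

\begin{prop}\label{MA}
Let $\theta,\theta'$ be K\"ahler forms.
\begin{enumerate}
\item[\upshape(1)] {\upshape\cite{Di}} If $u$ is $\theta$-psh, $u'$ is
$\theta'$-psh, both are bounded, $\theta_u^n=f\mu$ and
$(\theta'_{u'})^n=f'\mu$, then
$\theta_u\wedge(\theta'_{u'})^{n-1}\ge f^{1/n}(f')^{1-1/n}\mu$.
\item[\upshape(2)] {\upshape\cite[Section 4]{DDL}} Let $\lambda>0$, and let
$m\neq0$ be a finite positive measure vanishing on pluripolar sets. There is a
unique $\theta$-psh function $u$ of full mass with
$\theta_u^n=e^{\lambda u}m$. A bounded $\theta$-psh function $a$ satisfies
$a\le u$ if $\theta_a^n\ge e^{\lambda a}m$, and $a\ge u$ if
$\theta_a^n\le e^{\lambda a}m$. If $m$ is a smooth volume form, then $u$ is a
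smooth K\"ahler potential {\upshape\cite{Au,Y1}}.
\item[\upshape(3)] Let $u$ be bounded and $\omega$-psh, with $\omega_u^n=f\mu$
of finite entropy. There are $u_j\in\K$ whose densities $\omega_{u_j}^n/\mu$
tend to $f$ in $L^1(\mu)$ and almost everywhere, and such that
$\int_X|u_j-u|\,\omega_w^n\to0$ for every bounded $\omega$-psh function $w$.
\item[\upshape(4)] {\upshape\cite{Ko}} A family of K\"ahler potentials for
$\theta$, with suprema in a bounded set and densities bounded in $L^2(\mu)$, is
relatively compact in $C^0(X)$.
\item[\upshape(5)] {\upshape\cite{DK}} If $\omega$-psh functions $u_j$ tend in
$L^1(\mu)$ to a bounded $\omega$-psh function $u$, then
$e^{-\beta u_j}\to e^{-\beta u}$ in $L^2(\mu)$ for every $\beta>0$.
\end{enumerate}
\end{prop}

Part (3) is the approximation used in \cite{BDL1}. One approximates $f$ by
smooth positive probability densities of bounded entropy, and takes Yau's
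solutions with $\sup u_j=\sup u$. They converge strongly to $u$ by
\cite[Theorem 2.17]{BBEGZ}, and strong convergence implies convergence in
$L^1(\omega_w^n)$ \cite{Da}.

If $\theta\le2\omega$, $v$ is bounded and $\theta$-psh, and $\phi$ is bounded
and $\omega$-psh, then
\begin{equation}\label{dom}
\theta_v\wedge\omega_\phi^{n-1}+\omega_\phi^n\le C\,\omega_w^n,\qquad w=\tfrac14v+\tfrac12\phi,
\end{equation}
because $\omega_w\ge\frac14\theta_v+\frac12\omega_\phi$. So part (3) also gives
convergence against these mixed measures.

\subsection{Regularized maxima}\label{regmax}
Let $\max_\delta(t_1,\dots,t_p)$ be the regularized maximum with widths
$\delta=(\delta_1,\dots,\delta_p)$, see \cite[Lemma I.5.18]{De}. It is the
convolution of $\max$ with a product of even mollifiers of radii $\delta_i$. It
preserves the class of smooth (strictly) $\omega$-psh functions, and
\[
\max_it_i\le{\max}_\delta(t_1,\dots,t_p)\le\max_i(t_i+\delta_i).
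\]
If $t_i+\delta_i\le t_k-\delta_k$ for some $k\ne i$, the entry $t_i$ can be
omitted. The first derivatives of $\max_\delta$ lie in $[0,1]$, and the second
derivatives are bounded by $C/\min_i\delta_i$, with $C$ an absolute constant.

\section{Proof of Theorem \ref{main}}

In this section $\phi$ is a bounded $\omega$-psh function of finite entropy,
and
\[
T=\omega_\phi^{n-1},\qquad m=\omega_\phi^n=f\mu,\qquad
\cT=C^\infty(X)+\mathbb{R}\phi .
\]
For a difference $\eta$ of bounded quasi-psh functions, $\Delta\eta$ denotes
the signed measure $n\,dd^c\eta\wedge T$. For two such functions we have
$\int\eta'\Delta\eta=\int\eta\,\Delta\eta'$. We begin with the maximum
principle.

\begin{lem}\label{maxprin}
Let $h\in L^1(m+\omega\wedge T)$ be a Borel function, bounded from above or
from below. Let $\sigma$ be a signed measure with $|\sigma|\le C\omega_w^n$ for
some bounded $\omega$-psh function $w$. Suppose that
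\[
\int_Xh\,\Delta\eta=\int_X\eta\,d\sigma\quad\text{for all }\eta\in\cT,
\qquad\text{and}\qquad\sigma\ge\lambda h\,m
\]
for some constant $\lambda>0$. Then $h\le0$ almost everywhere for $m$.
\end{lem}

\begin{proof}
Take $0<|t|<1$, with $t>0$ if $h$ is bounded from above and $t<0$ otherwise.
There is a constant $K\ge0$, independent of $t$, such that
$k:=K-\sgn(t)h\ge0$. Let $g$ be the indicator function of $\{h>0\}$. By
Proposition \ref{MA}(2) we can solve
\[
\omega_u^n=e^{\lambda(u-\phi)-tg}\,m .
\]
One of $\phi$ and $\phi+t/\lambda$ is a subsolution and the other is a
supersolution. So $u$ is bounded, and $\eta:=(u-\phi)/t$ takes values in
$[0,1/\lambda]$. Put $q=\lambda\eta-g$. Then $|q|\le1$ and
$\omega_u^n=e^{tq}m$; in particular $u$ has finite entropy. Since
$\int e^{tq}dm=\int dm=1$ and $|e^s-1-s|\le s^2$ for $|s|\le1$, we get
\begin{equation}\label{meanq}
\Bigl|\int_Xq\,dm\Bigr|\le|t| .
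\end{equation}

Let $u_j\in\K$ approximate $u$ as in Proposition \ref{MA}(3). By Proposition
\ref{MA}(1) and Fatou's lemma,
\[
\liminf_{j\to\infty}\int_Xk\,\omega_{u_j}\wedge T\ge\int_Xk\,e^{tq/n}dm
\ge\int_Xk\Bigl(1+\frac{tq}{n}\Bigr)dm .
\]
As $\Delta(u_j-\phi)=n(\omega_{u_j}\wedge T-m)$, this and \eqref{meanq} give
\[
\liminf_{j\to\infty}\int_Xk\,\Delta(u_j-\phi)\ge t\int_Xkq\,dm
\ge-Kt^2-|t|\int_Xhq\,dm .
\]
On the other hand $u_j-\phi\in\cT$, so
\[
\int_Xk\,\Delta(u_j-\phi)=-\sgn(t)\int_X(u_j-\phi)\,d\sigma
\longrightarrow-|t|\int_X\eta\,d\sigma .
\]
Because $\eta\ge0$, we conclude that
\[
\lambda\int_Xh\eta\,dm-\int_Xhg\,dm=\int_Xhq\,dm
\ge\int_X\eta\,d\sigma-K|t|\ge\lambda\int_Xh\eta\,dm-K|t| .
\]
Hence $\int\max(h,0)\,dm\le K|t|$. Now let $t\to0$.
\end{proof}

Let $\beta$ be a large integer. Put
\[
\theta=\omega-\beta^{-1}\chi,\qquad b=1-\frac{\uS}{n\beta},
\]
so that $\theta$ is K\"ahler, $\theta\le2\omega$ and $b>0$. Let $v=v_\beta$ be
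the solution of
\begin{equation}\label{AY}
\theta_v^n=e^{\beta(v-\phi)}\mu=:g_\beta\,\mu
\end{equation}
given by Proposition \ref{MA}(2).

\begin{lem}\label{conv}
The functions $v_\beta$ are uniformly bounded, and
$\cP_\theta(v_\beta)\to\cP_\omega(\phi)$ as $\beta\to\infty$.
\end{lem}

\begin{proof}
Fix $A>0$ with $\chi\le(A-1)\omega$. Put
$c_\beta=(A\|\phi\|_\infty+n\log\beta)/\beta$ and $a=(1-A/\beta)\phi-c_\beta$.
Then
\[
\theta_a=(1-A/\beta)\,\omega_\phi+\beta^{-1}(A\omega-\chi)\ge\beta^{-1}\omega,
\]
so $\theta_a^n\ge\beta^{-n}\mu\ge e^{\beta(a-\phi)}\mu$. Therefore
$v_\beta\ge a\ge\phi-2c_\beta$. Also
\[
\beta\int_X\max(v_\beta-\phi,0)\,d\mu\le\int_Xe^{\beta(v_\beta-\phi)}d\mu
=\int_X\theta^n\le2^n .
\]
So the $2\omega$-psh functions $v_\beta$ tend to $\phi$ in $L^1$ and are
uniformly bounded. They lie between $\phi-2c_\beta$ and
$(\sup_{\beta'\ge\beta}v_{\beta'})^*$, and the latter functions decrease to
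$\phi$. Hence $v_\beta\to\phi$ in capacity. Since $\theta\to\omega$ smoothly,
each integral in $\cP_\theta(v_\beta)$ converges, by continuity of
Bedford--Taylor products under uniformly bounded convergence in capacity.
\end{proof}

In the next two lemmas $\phi$ satisfies the hypotheses of Theorem \ref{main}.

\begin{lem}\label{schwarz}
We have $g_\beta\le b^nf$ almost everywhere. Consequently $g_\beta\to f$ in
$L^1(\mu)$ as $\beta\to\infty$.
\end{lem}

\begin{proof}
Put $h=\beta(v-\phi)-F-n\log b$, so that $\theta_v^n=b^ne^hm$. Then $h$ belongs
to $L^1(m+\omega\wedge T)$ and is bounded on one side. We have
$\beta\,dd^c(v-\phi)=\beta(\theta_v-\omega_\phi)+\chi$. Combining this with
\eqref{weak}, we find $\int h\,\Delta\eta=\int\eta\,d\sigma$ for all
$\eta\in\cT$, where
\[
\sigma=n\beta\,(\theta_v\wedge T-m)+\uS\,m=n\beta\,(\theta_v\wedge T-b\,m).
\]
By Proposition \ref{MA}(1),
\[
\sigma\ge n\beta b\,(e^{h/n}-1)\,m\ge\beta b\,h\,m .
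\]
In view of \eqref{dom}, Lemma \ref{maxprin} applies, and $h\le0$ almost
everywhere for $m$. As $F$ is finite, the same holds for $\mu$. The last
assertion follows because $b\to1$ and
$\int g_\beta\,d\mu=\int\theta^n\to1=\int f\,d\mu$.
\end{proof}

The next lemma says that $\theta_v$ is almost cscK.

\begin{lem}\label{almost}
For each large $\beta$ there are smooth K\"ahler potentials $w_j$ for $\theta$
such that $w_j\to v_\beta$ uniformly, $\theta_{w_j}^n/\mu\to g_\beta$ in
$L^1(\mu)$, and
\[
\limsup_{j\to\infty}\int_X\bigl|S(\theta_{w_j})-\uS_\theta\bigr|\,\theta_{w_j}^n
\le\frac C\beta ,
\]
with $C$ independent of $\beta$.
\end{lem}

\begin{proof}
Let $\phi_j\in\K$ approximate $\phi$ as in Proposition \ref{MA}(3), with
$\omega_{\phi_j}^n=f_j\mu$. Let $w_j$ be the smooth solution of
\[
\theta_{w_j}^n=e^{\beta(w_j-\phi_j)}\mu=:p_j\,\mu .
\]
Jensen's inequality bounds $\int w_j\,d\mu$, and hence $\sup w_j$, from above.
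By Proposition \ref{MA}(5), $e^{-\beta\phi_j}\to e^{-\beta\phi}$ in $L^2$. So
$\sup w_j$ is also bounded from below, and $p_j$ is bounded in $L^2$. By
Proposition \ref{MA}(4), a subsequence of $w_j$ converges uniformly. Its limit
solves \eqref{AY}, so it is $v_\beta$, and $p_j\to g_\beta$ in $L^1$. We keep
this subsequence.

The choice of $\theta$ gives
\[
\Ric(\theta_{w_j})=\chi-\beta\,dd^c(w_j-\phi_j)
=\beta(\omega_{\phi_j}-\theta_{w_j}).
\]
By the arithmetic--geometric mean inequality,
\[
S(\theta_{w_j})\,p_j\ge n\beta\bigl(f_j^{1/n}p_j^{1-1/n}-p_j\bigr).
\]
The right hand side converges in $L^1(\mu)$, and by Lemma \ref{schwarz} its
limit satisfies
\[
n\beta\bigl(f^{1/n}g_\beta^{1-1/n}-g_\beta\bigr)
\ge n\beta(b^{-1}-1)\,g_\beta=b^{-1}\uS\,g_\beta .
\]
Therefore
\[
\limsup_{j\to\infty}\int_X\max\bigl(\uS_\theta-S(\theta_{w_j}),0\bigr)\theta_{w_j}^n
\le|\uS_\theta-b^{-1}\uS|\int_X\theta^n=O(\beta^{-1}).
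\]
Since $\uS_\theta-S(\theta_{w_j})$ has mean zero, its $L^1$ norm is twice the
integral of its positive part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\psi\in\K$. For large $\beta$ it is also a K\"ahler potential for
$\theta$. By Proposition \ref{slope},
\[
\M_\theta(\psi)\ge\M_\theta(w_j)-\|\psi-w_j\|_\infty
\int_X\bigl|S(\theta_{w_j})-\uS_\theta\bigr|\,\theta_{w_j}^n .
\]
Let $j\to\infty$. The functional $\cP_\theta$ is continuous under uniform
convergence. By Fatou's lemma, the entropy is lower semicontinuous under $L^1$
convergence of densities. So Lemma \ref{almost} gives
\[
\M_\theta(\psi)\ge\int_Xg_\beta\log g_\beta\,d\mu+\cP_\theta(v_\beta)
-\frac C\beta\,\|\psi-v_\beta\|_\infty .
\]
Now let $\beta\to\infty$. By Lemma \ref{conv}, Lemma \ref{schwarz} and Fatou's
lemma again, $\nu_\omega(\omega_\psi)\ge\nu_\omega(\omega_\phi)$. Proposition
\ref{reg} finishes the proof.
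\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
In each case the entropy is finite, so $F\in L^1(m)$. We check that
$\omega_\phi$ is a weak cscK metric.

(a) Let $\phi_j$ and $f_j$ be as in the proof of Lemma \ref{almost}. The
probability measure $\omega_{\phi_j}\wedge T$ dominates
$f_j^{1/n}f^{1-1/n}\mu$, which tends to the probability measure $m$ in total
variation. Hence $\omega_{\phi_j}\wedge T\to m$, that is
$\Delta\phi_j\to\Delta\phi$, in total variation. Since $F$ is bounded, we can
pass to the limit in \eqref{weak} with $\eta=\phi_j$. On the right hand side we
use Proposition \ref{MA}(3) and \eqref{dom}.

(b) Here $T$ has bounded coefficients and $f\le C^n$, so we may assume that $F$
is bounded from above. Mollifying $\phi$ with a partition of unity gives smooth
functions $\eta_j\to\phi$ uniformly, with $dd^c\eta_j$ uniformly bounded and
convergent to $dd^c\phi$ almost everywhere. As $F\in L^1(\omega\wedge T)$,
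dominated convergence gives \eqref{weak} for $\eta=\phi$.

(c) Let $Z$ be the pluripolar set, and put $F=0$ on $Z$. We first construct
cutoff functions. Take an $\omega$-psh function $\rho\le-1$ equal to $-\infty$
on $Z$. By decreasing regularization and compactness of $Z$, there are
$\rho_i\in\K$ with $\rho\le\rho_i\le0$ and $\rho_i<-2i$ on $Z$. From
$\int dd^ce^{\rho_i/i}\wedge T=0$ we get
\[
i^{-2}\int_{\{\rho_i\ge-2i\}}d\rho_i\wedge d^c\rho_i\wedge T\le e^2/i .
\]
Let $\zeta_i=\kappa(\rho_i/i)$, where $\kappa:\mathbb{R}\to[0,1]$ is smooth,
equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Then
$\zeta_i\in C_c^\infty(X\setminus Z)$, and $\zeta_i\to1$ outside a pluripolar
set. Both $\int d\zeta_i\wedge d^c\zeta_i\wedge T$ and the total variation of
$\Delta\zeta_i$ are $O(1/i)$. Every $\eta\in\cT$ is smooth on $X\setminus Z$
and has $\int d\eta\wedge d^c\eta\wedge T<\infty$. So by Cauchy--Schwarz,
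\begin{equation}\label{TV}
\Delta(\zeta_i\eta)\to\Delta\eta\quad\text{in total variation.}
\end{equation}

Choose the sign so that $G=\pm F$ is bounded from above, and put
$\sigma=\pm(n\chi\wedge T-\uS m)$. Then $\sigma(X)=0$, and $\Delta G=\sigma$ on
$X\setminus Z$. Let $\vartheta$ be smooth and convex, constant on $(-\infty,0]$
and equal to the identity on $[1,\infty)$. The bounded functions
$G_k=\vartheta(G+k)-k$ decrease to $G$. On $X\setminus Z$ we have
$\Delta G_k=\vartheta'(G+k)\sigma+e_k$, where $e_k\ge0$ is a smooth measure.
Testing with $\zeta_i$, and using \eqref{TV} and Fatou's lemma, we see that
$e_k$ is finite. Testing with $\zeta_i\eta$ then gives
\[
\int_XG_k\,\Delta\eta=\int_X\eta\,\vartheta'(G+k)\,d\sigma+\int_X\eta\,de_k,
\qquad\eta\in\cT .
\]
The choice $\eta=1$ shows that the mass of $e_k$ tends to $0$. The choice
$\eta=\phi$, together with $G\in L^1(m)$, shows that $\int G_k\,\omega\wedge T$
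stays bounded. So $G\in L^1(\omega\wedge T)$. Letting $k\to\infty$ gives
\eqref{weak} for all $\eta\in\cT$.
\end{proof}

\begin{rem}\label{hole}
It is essential that $F$ be finite almost everywhere. Let $n\ge2$,
$X=\mathbb{C}^n/(\mathbb{Z}^n+\sqrt{-1}\,\mathbb{Z}^n)$,
$x=\operatorname{Re}z$ and, up to scale, $\omega=dd^c|x|^2/2$. By \cite{Co}
there is a convex function $\Phi(x)$, with $\phi=\Phi-|x|^2/2$ periodic, whose
gradient pushes the measure $dx$ on $\mathbb{R}^n/\mathbb{Z}^n$ to
$\frac12(dx+\delta_0)$. The set where $\Phi$ is minimal is convex and has
volume $1/2$. Let $U\subset X$ be the open set determined by its interior. Then
$\omega_\phi=0$ on $U$, and
$\omega_\phi^n=2\cdot\mathbf{1}_{X\setminus U}\,\omega^n$. (This is the
obstacle problem studied in \cite{Sa}.) So $F=-\infty$ on $U$, where $T$
vanishes, and $F=\log2$ elsewhere. Thus $FT=(\log2)T$ is closed, and both sides
of \eqref{weak} vanish for all $\eta\in\cT$. However,
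$\nu_\omega(\omega_\phi)=\log2>0=\nu_\omega(\omega)$.
\end{rem}

\begin{rem}\label{local}
The psh function $u=2(1+|z_1|^2)|z_2|$ on $\mathbb{C}^2$ satisfies
$\det(u_{i\bar j})=1$, see \cite{He}. It is a local distributional solution
with $F=0$, and it is not smooth. So Corollary \ref{cases}(a) cannot follow
from interior regularity theory.
\end{rem}

\section{Proof of Theorem \ref{main2}}

Now $\phi$ and $Z\neq\emptyset$ are as in Theorem \ref{main2}. We keep the
notation $T=\omega_\phi^{n-1}$ and $m=\omega_\phi^n$. If $u$ is smooth on
$X\setminus Z$, we write $f_u=\omega_u^n/\mu$ there. Since $m(Z)=0$, we have
$m=f_\phi\mu$. We do not yet know that the entropy of $\phi$ is finite.

\begin{lem}\label{oneside}
Let $w\ge0$ be a smooth function, supported in a compact set
$W\subset X\setminus Z$, with $\omega_{\phi+w}>0$ on $X\setminus Z$. Then
\[
\int_Wf_\phi\log f_\phi\,d\mu+\cP_\omega(\phi)
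\le\int_Wf_{\phi+w}\log f_{\phi+w}\,d\mu+\cP_\omega(\phi+w).
\]
\end{lem}

\begin{proof}
Let $0\le\zeta\le1$ be smooth, equal to $1$ near $Z$ and to $0$ near $W$. For
small $\epsilon>0$, the function $\phi-\epsilon\zeta$ is strictly $\omega$-psh
on $X\setminus Z$. Since $\phi$ is continuous, there is $\phi'\in\K$ with
$|\phi'-\phi|<\epsilon/8$. Let $\tilde\phi$ be the regularized maximum of
$\phi-\epsilon\zeta$ and $\phi'-\epsilon/2$, with widths $\epsilon/8$. It
equals $\phi$ where $\zeta=0$, and $\phi'-\epsilon/2$ where $\zeta=1$. So
$\tilde\phi$ and $\tilde\phi+w$ both belong to $\K$.

Apply Proposition \ref{slope} to this pair. We have $0\le\dot u\le w$, and
$S(\omega_{\tilde\phi})\le\uS$ on $W$. Hence
$\M_\omega(\tilde\phi+w)\ge\M_\omega(\tilde\phi)$. Integration by parts gives
\begin{multline*}
\cP_\omega(u+w)-\cP_\omega(u)
=\frac{\uS}{n+1}\sum_{i=0}^n\int_Xw\,\omega_u^i\wedge\omega_{u+w}^{n-i}\\
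-\sum_{i=0}^{n-1}\int_Xw\,\chi\wedge\omega_u^i\wedge\omega_{u+w}^{n-1-i},
\end{multline*}
which is the same for $u=\phi$ and $u=\tilde\phi$. The lemma follows.
\end{proof}

From now on $L_j=4^{j/\gamma}$. The hypothesis $\gamma>2$ is used only through
\begin{equation}\label{sum}
\sum_j2^{-j}L_j<\infty .
\end{equation}

\begin{lem}\label{rich}
There are $\phi_j\in\K$ with $|\phi_j-\phi|\le C4^{-j}$ and
$\|\phi_j\|_{C^2}\le e^{CL_j}$.
\end{lem}

\begin{proof}
This is Richberg's construction. It is enough to treat large $j$. Take finitely
many coordinate balls $U'_\alpha\Subset U_\alpha$, with the $U'_\alpha$
covering $X$ and $\omega=dd^cp_\alpha$ near $\overline{U}_\alpha$. Take
$\xi_\alpha\in C_c^\infty(U_\alpha)$ with $0\le\xi_\alpha\le1$ and
$\xi_\alpha=1$ on $U'_\alpha$. Mollify $p_\alpha+\phi$ at scale $e^{-L_j}$ and
subtract $p_\alpha$. By \eqref{modulus}, this gives smooth $\omega$-psh
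functions $u_\alpha$ on $U_\alpha$ with $|u_\alpha-\phi|\le\delta:=C4^{-j}$ and
$\|u_\alpha\|_{C^2}\le Ce^{2L_j}$.

Let $u$ be the regularized maximum, with widths $\delta$, of those functions
$u_\alpha+5\delta\xi_\alpha$ which are defined at the given point. Near
$\partial U_\alpha$ the entry with index $\alpha$ can be omitted, so $u$ is
smooth. It satisfies $|u-\phi|\le7\delta$, $\|u\|_{C^2}\le e^{CL_j}$ and
$\omega_u\ge-C_0\delta\omega$. We take $\phi_j=(1-2C_0\delta)u$.
\end{proof}

The codimension of $Z$ enters through part (3) of the next lemma.

\begin{lem}\label{rho}
There is an $\omega$-psh function $\rho\le\phi$, smooth on $X\setminus Z$ and
tending to $-\infty$ along $Z$, such that the following hold with
$\tau=\phi-\rho$.
\begin{enumerate}
\item[\upshape(1)] $\|\rho\|_{C^2(\{\tau\le R\})}\le e^{CR}$ for $R\ge1$.
\item[\upshape(2)] On $X\setminus Z$, the function $(\omega+\omega_\rho)^n/\mu$
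is in $L^p(\mu)$ for some $p>1$.
\item[\upshape(3)] $\int_{X\setminus Z}\omega_\rho\wedge T=1$.
\item[\upshape(4)] Along some sequence $R\to\infty$,
\[
\sup_{0<y\le1/2}\ y^{-1}\,m\bigl(\{(1-y)R<\tau\le R\}\bigr)=o(1/R).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q=\sum_\alpha\xi_\alpha^2\sum_i|g_{\alpha i}|^2$, where the $g_{\alpha i}$
are local generators of the ideal of $Z$, and the $\xi_\alpha$ are smooth
cutoffs with $\sum\xi_\alpha^2=1$. The function $\log Q$ is quasi-psh
\cite[Lemma 2.1]{DP}. We take $\rho=c\log Q-C$ with $c>0$ small. Part (1) holds
because $Q$ is smooth and $Q\ge e^{-CR}$ on $\{\tau\le R\}$.

Let $\pi:Y\to X$ be a log resolution of the ideal of $Z$ which is an
isomorphism over $X\setminus Z$. Then $\pi^*\omega_\rho=\alpha+c[E]$, where
$\alpha$ is a smooth closed form and $E$ is a divisor over $Z$. So the density
in (2) is at most $C/|J|^2$, where $J$ is the Jacobian of $\pi$. Part (2)
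follows, since $|J|^{2-2p}$ is integrable on $Y$ for $p$ close to $1$. As
$\phi$ is bounded,
\[
\int_{X\setminus Z}\omega_\rho\wedge T=\int_Y\alpha\wedge(\pi^*\omega_\phi)^{n-1}
=\int_Y\alpha\wedge\pi^*\omega^{n-1}=1-c\int_E\pi^*\omega^{n-1}.
\]
The last integral vanishes because $\dim Z\le n-2$. This proves (3).

By the Chern--Levine--Nirenberg inequality $\tau\in L^1(m)$, so
$m(\{\tau>r/2\})=o(1/r)$. Apply the Hardy--Littlewood weak type inequality to
the restriction of the measure $\tau_*m$ to $(r/2,\infty)$. It gives
$R\in[r,2r]$ such that
\[
m\bigl(\{R-s<\tau\le R\}\bigr)\le\frac{Cs}{r}\,m(\{\tau>r/2\})
\qquad\text{for }0<s\le R/2 .
\]
Taking $s=yR$ proves (4).
\end{proof}

We now carry out the gluing. Fix $\psi\in\K$, and redefine $\phi_2:=\psi$. For
$j\ge2$ put
\[
x_j=2^{-j},\qquad\delta_j=Ax_j^2/20,
\]
where $A$ is so large that $|\phi_j-\phi|\le\delta_j$ for all $j\ge2$. Let $R$
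be a large member of the sequence in Lemma \ref{rho}(4), and put
\[
x=1-\tau/R\le1,\qquad x_+=\max(x,0).
\]
The set $\{x\ge0\}$ is compact in $X\setminus Z$. So we can choose
$N=N(R)\ge3$ with
\begin{equation}\label{N}
\|\phi\|_{C^2(\{x\ge0\})}\le e^{L_N}.
\end{equation}
We have no control on $N$. All constants below are independent of $R$ and $N$.

For $2\le j\le N$ let $\epsilon_j=2Ax_j/R<1$ and
\[
a_j=(1-\epsilon_j)\phi_j+\epsilon_j\rho+A(2x_j-x_j^2).
\]
These functions are smooth and strictly $\omega$-psh on $X\setminus Z$. Since
$\rho-\phi=R(x-1)$, they satisfy
\begin{equation}\label{tangent}
|a_j-\phi-\ell_j|\le\delta_j,\qquad
\ell_j:=A(2x_jx-x_j^2)=Ax^2-A(x-x_j)^2 .
\end{equation}
Let $\psi_R$ be the regularized maximum of $a_2,\dots,a_N,\phi$ with widths
$\delta_2,\dots,\delta_N,\delta_N$. It is smooth and strictly $\omega$-psh on
$X\setminus Z$.

\begin{lem}\label{shape}
\mbox{}
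\begin{enumerate}
\item[\upshape(1)] $\psi_R=\phi$ on $\{x\le0\}$. So $\psi_R$ extends to a
continuous $\omega$-psh function on $X$.
\item[\upshape(2)] For $2\le k\le N$, near $\{x\ge x_k\}$ all entries except
$a_2,\dots,a_k$ can be omitted. In particular $\psi_R=a_2$ near $\{x\ge1/4\}$.
\item[\upshape(3)] If $y\ge x_N$, then $0\le\psi_R-\phi\le2Ay^2$ on
$\{x\le y\}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x\le0$, then $\ell_j\le-20\delta_j$, so $a_j+\delta_j\le\phi-\delta_N$ by
\eqref{tangent}. This proves (1).

If $x\ge x_k$ and $0\le s\le x_k/2$, then
\[
A(x-s)^2-A(x-x_k)^2\ge A(x_k-s)^2\ge5\delta_k .
\]
Taking $s=x_j$ with $j>k$ gives $a_j+\delta_j<a_k-\delta_k$. Taking $s=0$ gives
$\phi+\delta_N<a_k-\delta_k$. This proves (2).

Finally $a_j+\delta_j-\phi\le A(2x_jx-\frac9{10}x_j^2)\le2Ax_+^2$ and
$\delta_N\le2Ay^2$, which proves (3).
\end{proof}

\begin{lem}\label{mass}
There are numbers $\varepsilon(R)\to0$ such that
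\[
\omega_{\psi_R}^n(\{0\le x<y\})\le\frac{\varepsilon(R)}{R}\,y
\qquad\text{for }x_N\le y\le1/4 .
\]
\end{lem}

\begin{proof}
Let $\rho'=\max(\rho,\phi-R)=\phi+R(x_+-1)$ and $\epsilon=9Ay/R<1$. The
function
\[
u=\phi+9Ay\,(x_+-y)
\]
differs from $(1-\epsilon)\phi+\epsilon\rho'$ by a constant, so it is
continuous and $\omega$-psh. Let $\Omega=\{x<2y\}$, an open neighborhood of
$Z$. On $\partial\Omega$ we have $u-\phi=9Ay^2$, while $\psi_R-\phi\le8Ay^2$ by
Lemma \ref{shape}(3). So $\max(u,\psi_R)=u$ near $\partial\Omega$, and these
two functions have the same Monge--Amp\`ere mass on $\Omega$. On the open set
$\{x<y\}$ we have $u<\phi\le\psi_R$. Hence
\[
\omega_{\psi_R}^n(\{x<y\})\le\omega_u^n(\Omega)
\le m(\Omega)+n\epsilon\int_\Omega\omega_{\rho'}\wedge T+2^n\epsilon^2 .
\]
The measures $\omega_{\psi_R}^n$ and $m$ agree on $\{x<0\}$. Subtracting this
common mass, we get
\[
\omega_{\psi_R}^n(\{0\le x<y\})\le m(\{0\le x<2y\})
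+n\epsilon\int_\Omega\omega_{\rho'}\wedge T+2^n\epsilon^2 .
\]
The first term is $y\cdot o(1/R)$ by Lemma \ref{rho}(4), and the third is
$y\cdot O(1/R^2)$. For the second, note that $\Omega\subset\{\tau>R/2\}$ and
that $\rho'=\rho$ on $\{\tau<R\}$. So Lemma \ref{rho}(3) gives
\[
\int_\Omega\omega_{\rho'}\wedge T
\le1-\int_{\{\tau\le R/2\}}\omega_\rho\wedge T=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We first estimate the entropy of $\psi_R$ on the gluing region
$\{0\le x<1/4\}$. It is the union of the shells
\[
B_j=\{x_{j+1}\le x<x_j\}\quad(2\le j<N),\qquad B_N=\{0\le x<x_N\}.
\]
For $j<N$, only $a_2,\dots,a_{j+1}$ enter $\psi_R$ near $B_j$. So on each
$B_j$, including $B_N$, the function $\psi_R$ is a regularized maximum of at
most $j$ functions, with widths at least $\delta_{j+1}$. By Lemma \ref{rich},
Lemma \ref{rho}(1) and \eqref{N}, their $C^2$ norms there are at most
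$e^{C(L_j+R)}$. The derivative bounds in Section \ref{regmax}, together with
$j\le CL_j$, give
\[
\log f_{\psi_R}\le C(L_j+R)\qquad\text{on }B_j .
\]
By Lemma \ref{mass} and \eqref{sum},
\begin{equation}\label{inner}
\int_{\{0\le x<1/4\}}f_{\psi_R}\log f_{\psi_R}\,d\mu
\le C\,\frac{\varepsilon(R)}{R}\sum_{j\ge2}2^{-j}(L_j+R)\le C\varepsilon(R).
\end{equation}

The sets $\{x\ge1/4\}=\{\tau\le3R/4\}$ exhaust $X\setminus Z$ as $R\to\infty$.
On them
\[
\psi_R=(1-\epsilon_2)\psi+\epsilon_2\rho+7A/16,\qquad\epsilon_2\to0,
\]
and $f_{\psi_R}\le C(\omega+\omega_\rho)^n/\mu$. By Lemma \ref{rho}(2) and
dominated convergence,
\begin{equation}\label{outer}
\int_{\{x\ge1/4\}}f_{\psi_R}\log f_{\psi_R}\,d\mu
\longrightarrow\int_Xf_\psi\log f_\psi\,d\mu .
\end{equation}

By Lemma \ref{shape}(3) with $y=1$, the functions $\psi_R$ are uniformly
bounded. They converge to $\psi+7A/16$ smoothly on compact subsets of
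$X\setminus Z$. Each $\omega_{\psi_R}^i\wedge\omega^{n-i}$ is a probability
measure, and so is its limit on $X\setminus Z$. Thus no mass concentrates near
$Z$. Since $-C\omega\le\chi\le C\omega$, it follows that
\begin{equation}\label{energy}
\cP_\omega(\psi_R)\longrightarrow\cP_\omega(\psi+7A/16)=\cP_\omega(\psi).
\end{equation}

Now apply Lemma \ref{oneside} with $w=\psi_R-\phi$ and $W=\{\tau\le R\}$. By
\eqref{inner}, \eqref{outer} and \eqref{energy},
\[
\int_{\{\tau\le R\}}f_\phi\log f_\phi\,d\mu+\cP_\omega(\phi)
\le\nu_\omega(\omega_\psi)+o(1).
\]
As $f_\phi\log f_\phi\ge-1/e$, the left hand side tends to
$\nu_\omega(\omega_\phi)$ by monotone convergence. So $\nu_\omega(\omega_\phi)$
is finite and is at most $\nu_\omega(\omega_\psi)$ for every $\psi\in\K$. We
conclude by Proposition \ref{reg}.
\end{proof}

\begin{rem}\label{cone}
Let $(X,\omega)$ be a flat elliptic curve and let $p\ne q$ be two points. Solve
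$dd^cF=\frac12(\delta_p-\delta_q)$ with $\int e^F\omega=1$. Then
$e^F\in L^{3/2}$, so $e^F\omega=\omega_\phi$ with $\phi$ H\"older continuous.
This cone metric has $S=0=\uS$ outside $\{p,q\}$, but
$0<\nu_\omega(\omega_\phi)<\infty$. Products with flat tori give examples in
every dimension. So Theorem \ref{main2} fails in codimension one, and the
one-sided bound in Corollary \ref{cases}(c) cannot be removed.
\end{rem}

\end{document}
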